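\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{On the cross-ratios of the projective evolute of a pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold, Schwartz and Tabachnikov proved that the second iterate of the
projective evolute map on pentagons preserves a pencil of cubics,
multiplies an area form by $-4$, and acts on the unbounded component of
each smooth cubic as multiplication by $-4$ on a circle. We give a short
proof that can be checked by hand. A pentagon has five cross-ratios, and
we show that those of its evolute are the cross-ratios of these five
numbers, taken four at a time. The invariant comes from multiplying the
five formulas. The remaining statements come from one derivative at one
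fixed point.
\end{abstract}

\section{Introduction}

Let $P$ be a pentagon in the real projective plane, with vertices $V_j$,
$j\in\Z/5$, no three of them collinear. The {\it projective normal\/}
$n_0$ to the side $V_2V_3$ is the line through the points
$$V_1V_2\cap V_3V_4, \qquad V_1V_3\cap V_2V_4 .$$
Shifting the indices gives $n_1,\dots,n_4$. The {\it projective
evolute\/} $T(P)$ has vertices $X_j=n_{j+2}\cap n_{j+3}$.

We regard $T$ as a rational self-map of the space $M_5$ of projective
classes of pentagons. Following \cite{AST}, we get coordinates $(x,y)$ on
$M_5$ by moving $V_1,V_2,V_3,V_4,V_0$ to
$$[0:-1:1],\quad [1:0:0],\quad [0:1:0],\quad [-1:0:1],\quad [x:y:1].$$
Put
$$I=\frac{(1+x)(1+y)(1+x+y)}{xy},\qquad
\omega=\frac{dx\wedge dy}{xy},\qquad r_\pm=\frac{11\pm5\sqrt5}{2}.$$
For real $r$, let $E_r$ be the complex projective cubic that completes the
level set $I=r$. Its affine equation is
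$$F(x,y)=(1+x)(1+y)(1+x+y)-rxy=0.$$
A component of the real locus $E_r(\R)$ is {\it unbounded\/} if its affine
part is unbounded. Here are the two main results of Arnold, Schwartz and
Tabachnikov \cite{AST}.

\begin{theorem}\label{one}
We have $I\circ T^2=I$ and $(T^2)^*\omega=-4\omega$. The invariant cubic
$E_r$ is an elliptic curve whenever $r\ne0,r_\pm$.
\end{theorem}

\begin{theorem}\label{two}
Let $r\neq 0,r_\pm$. Then $E_r(\R)$ has exactly one unbounded component
$U$. The map $T^2$ extends continuously to $E_r(\R)$ and sends every
component onto $U$. On $U$ it is conjugate to the map
$\theta\mapsto-4\theta$ of $\R/\Z$.
\end{theorem}

The conjugacy is real analytic. In fact, we show that $T^2$ is
multiplication by $-4$ on the whole complex curve $E_r$, with origin
$O=[1:-1:0]$. The numbering of the vertices of $T(P)$ in \cite{AST}
differs from ours by a cyclic shift. We prove both theorems for all five
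cyclic numberings.

The proof in \cite{AST}, the only earlier one that we know, verifies the
identities of Theorem \ref{one} by computer algebra. It then studies
$E_r(\R)$ through resultants and plots, estimates the Hamiltonian field of
$I$ near five exceptional points, and proves a continuity lemma for $T^2$.
We go in the opposite direction. A holomorphic self-map of a torus is
determined by its derivative at a fixed point, so we find the dynamics
first and deduce the statement about $\omega$ from it. No Jacobian has to
be computed. Beyond elementary projective geometry, we use only three
textbook facts, listed in \S\ref{cubics}.

Several ingredients are borrowed. The relation $I\circ T=-1/I$, the five
numbers $a_j$ below, and the formula $I=\prod a_j$ appear in \cite{AST}.
Normalizing a lifted polygon by its determinants is a device from
\cite{OST}, also used in \cite{AST}. The last step of Lemma \ref{formula}
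is the classical self-duality of pentagons; see \cite{FT}. The recurrence
(\ref{lyness}) is that of Gauss's {\it pentagramma mirificum\/} and of
Lyness, and its interpretation as a translation of a cubic is well known;
see \cite{GMX}. K\"uhne and Roulleau \cite{KR} realize multiplication by
$-2$ on elliptic curves by operators on point and line arrangements,
including an operator on five points. The pentagon of poles in Lemma
\ref{formula} is a construction of that type, and we claim no priority for
it. We do not use their results.

In \S2 we find the formula for $T$ and the invariant. In \S3 we identify
$T^2$ on the smooth cubics and finish the proofs of both theorems. In \S4
we comment on the singular cubics.

\section{The Algebra of the Map}

\subsection{Five Cross-Ratios}

Our convention for the cross-ratio is
$$\chi(z_1,z_2,z_3,z_4)=-\frac{(z_1-z_4)(z_2-z_3)}{(z_1-z_3)(z_2-z_4)}
=\chi(z_3,z_4,z_1,z_2).$$
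For vectors in $\R^3$ write $[A,B,C]=xy\det(A,B,C)$. If the vectors
$A_0,\dots,A_4$ represent five points in general position, then the four
lines joining the first point to the others have cross-ratio
\begin{equation}\label{pencil}
\chi(A_0A_1,\dots,A_0A_4)=
-\frac{[A_4,A_0,A_1]\,[A_0,A_2,A_3]}{[A_3,A_0,A_1]\,[A_2,A_4,A_0]}.
\end{equation}

Lift the vertices of $P$ to the vectors
$$P_0=\frac{(x,y,1)}{xy},\ \ P_1=\frac{(0,1,-1)}{x},\ \ P_2=(1,0,0),\ \
P_3=(0,1,0),\ \ P_4=\frac{(1,0,-1)}{y}.$$
The scales are chosen so that, for all $j$,
\begin{equation}\label{brackets}
[P_j,P_{j+2},P_{j+3}]=1,\qquad [P_{j-1},P_j,P_{j+1}]=-a_j,
\end{equation}
where
$$(a_0,a_1,a_2,a_3,a_4)=
\Bigl(\frac{1+x+y}{xy},\ \frac{1+y}{x},\ y,\ x,\ \frac{1+x}{y}\Bigr).$$
From this list we read off
\begin{equation}\label{lyness}
a_{j-1}a_{j+1}=1+a_j,\qquad I=a_0a_1a_2a_3a_4.
\end{equation}
Equations (\ref{pencil}) and (\ref{brackets}) give the geometric meaning
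of these numbers:
$$a_j=\chi(V_jV_{j+1},\dots,V_jV_{j+4}).$$

\subsection{The Cross-Ratios of the Evolute}

A prime denotes the value of a function at $T(P)$. Thus
$T(x,y)=(a_3',a_2')$.

\begin{lemma}\label{formula}
If the $a_j$ are distinct, then $T(P)$ is in general position and
$$a_j'=\chi(a_{j+1},a_{j+2},a_{j+3},a_{j+4}).$$
\end{lemma}

\begin{proof}
The pole of $n_0$ with respect to the conic through the vertices of $P$ is
$V_2V_3\cap V_1V_4$. Indeed, in coordinates where $V_1,\dots,V_4$ are the
points $[\pm1:\pm1:1]$, the conic has a diagonal equation, while
$V_2V_3\cap V_1V_4$ and the two points defining $n_0$ are the three
coordinate points.

Abbreviate $[P_i,P_j,P_k]$ to $[ijk]$. The vector $P_3-P_2$ represents
this pole, because $[P_1,P_3-P_2,P_4]=[134]-[124]=0$. So the pole of $n_j$
is represented by the edge vector
$$R_j=P_{j+3}-P_{j+2}.$$
Expanding and using (\ref{brackets}), we get
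\begin{align*}
[R_4,R_0,R_1]&=[234]-[134]+[124]-[123]\\
&=-a_3-1+1+a_2=a_2-a_3,\\
[R_0,R_2,R_3]&=[301]-[341]+[340]-[201]+[241]-[240]\\
&=1-1-a_4+a_1+1-1=a_1-a_4.
\end{align*}
The cyclic shifts of these formulas cover all ten triples. Hence no three
poles are collinear, no three normals are concurrent, and $T(P)$ is in
general position. By (\ref{pencil}),
$$\chi(R_0R_1,\dots,R_0R_4)=
-\frac{(a_2-a_3)(a_1-a_4)}{(a_4-a_2)(a_3-a_1)}=\chi(a_1,a_2,a_3,a_4).$$

A polarity preserves cross-ratios, so this number is also
$\chi(Y_1,Y_2,Y_3,Y_4)$, where $Y_k=n_0\cap n_k$. Now $X_0X_1=n_3$,
$X_2=Y_4$, $X_3=Y_1$ and $X_0X_4=n_2$. Thus the lines
$X_0X_1,\dots,X_0X_4$ cut $n_0$ at $Y_3,Y_4,Y_1,Y_2$, and
$$a_0'=\chi(Y_3,Y_4,Y_1,Y_2)=\chi(a_1,a_2,a_3,a_4).$$
The other four formulas follow by shifting indices.
\end{proof}

\subsection{The Invariant Function}

Let $d_j=a_{j+1}-a_{j-1}$. Subtracting two instances of the recurrence
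(\ref{lyness}) gives $a_j(a_{j+2}-a_{j+3})=d_j$. So Lemma \ref{formula}
says that
\begin{equation}\label{map}
a_j'=-\frac{d_j^{\,2}}{a_j\,d_{j+2}\,d_{j+3}}.
\end{equation}
When we multiply these five equations the $d_j$ cancel, leaving
$$I\circ T=-1/I.$$
Therefore $I\circ T^2=I$.

\section{The Dynamics on the Cubics}

\subsection{The Complex Curves}\label{cubics}

\begin{lemma}\label{smooth}
If $r\ne0,r_\pm$ then $E_r$ is smooth.
\end{lemma}

\begin{proof}
The line at infinity meets $E_r$ in the three distinct points $O$,
$[1:0:0]$ and $[0:1:0]$. So these points are smooth and the intersections
are transverse. If one of $x$, $y$, $1+x$, $1+y$, $1+x+y$ vanishes at an
affine point of $E_r$, then $xy=0$, and the point is $(0,-1)$ or $(-1,0)$.
There $F_x=r$ or $F_y=r$ respectively.

Any other singular point is a critical point of $I$, since $F=xy(I-r)$. We
have
\begin{equation}\label{grad}
I_x=\frac{(1+y)(x^2-y-1)}{x^2y},\qquad I_y=\frac{(1+x)(y^2-x-1)}{xy^2}.
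\end{equation}
Subtracting $y^2=x+1$ from $x^2=y+1$ gives $(x-y)(1+x+y)=0$. Hence
$x=y=(1\pm\sqrt5)/2$, and $r=5x+3=r_\pm$.
\end{proof}

For the rest of \S3 we assume that $r\ne0,r_\pm$. Since $r_+r_-=-1$, the
curve $E_{-1/r}$ is smooth too. We use the following standard facts; see
\cite[Chapters II, III and VI]{Sil}.

\begin{enumerate}
\item A smooth plane cubic $F=0$ is irreducible, and the form $dx/F_y$ is
holomorphic on it. For any base point $O$, the integral $u=\int_O dx/F_y$
identifies the cubic with a torus $\C/\Lambda$.
\item A rational map between smooth projective curves extends
holomorphically to every point.
\item A holomorphic map between one-dimensional complex tori has the form
$u\mapsto\alpha u+\beta$.
\end{enumerate}

\subsection{The Fixed Point}

\begin{lemma}\label{four}
On $E_r=\C/\Lambda$, with origin $O=[1:-1:0]$, the map $T^2$ is
$u\mapsto-4u$.
\end{lemma}

\begin{proof}
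The function $t=1/x$ is a local coordinate at $O$. Write $f\sim g$ if
$f/g\to1$ as we approach $O$ along $E_r$. Since $y\sim-x$ and
$\prod a_j=r$, we have
\begin{equation}\label{asym}
a_1\sim a_4\sim-1,\qquad a_2\sim-x,\qquad a_3=x,\qquad a_0\sim-r/x^2.
\end{equation}
Consequently
$$d_1\sim d_4\sim-x,\qquad d_2\sim d_3\sim x,\qquad
d_0=a_0(a_2-a_3)\sim 2r/x.$$
No $a_j$ or $d_j$ vanishes identically on $E_r$, so (\ref{map}) defines a
rational map $T:E_r\to E_{-1/r}$. By Fact 2 it is holomorphic. Near $O$,
$$x'=-\frac{d_3^{\,2}}{a_3d_0d_1}\sim\frac{x}{2r},\qquad
y'=-\frac{d_2^{\,2}}{a_2d_4d_0}\sim-\frac{x}{2r}.$$
Thus $T(O)=O$ and $t'\sim2rt$. The same holds with $-1/r$ in place of $r$.
So $T^2$ fixes $O$, and its derivative there is
$$(2r)(-2/r)=-4.$$
Fact 3 finishes the proof.
\end{proof}

\subsection{The Area Form}\label{area}

Write $\omega=\eta\wedge dI$, where $\eta=dx/(xyI_y)$. Along $E_r$ we have
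$xyI_y=F_y$, so $\eta$ restricts to $du$. By Lemma \ref{four}, the
rational $1$-form $(T^2)^*\eta+4\eta$ vanishes on the tangent line to the
level curve of $I$ at a generic point. Its wedge product with $dI$ is
therefore zero. Since $I\circ T^2=I$, we get
$$(T^2)^*\omega=(T^2)^*\eta\wedge dI=-4\,\eta\wedge dI=-4\omega.$$
Theorem \ref{one} is proved.

\subsection{The Real Curves}

The form $\eta$ and the point $O$ are real, so complex conjugation acts on
$E_r=\C/\Lambda$ by $u\mapsto\bar u$. In particular $\bar\Lambda=\Lambda$,
and $\Lambda\cap\R=\lambda\Z$ for some $\lambda>0$. The real locus is
given by $u-\bar u\in\Lambda$. Its components are therefore horizontal
circles, translates of the component
$$U=\R/\lambda\Z$$
through $O$. Every $u\in E_r(\R)$ satisfies
\begin{equation}\label{into}
-4u=-2(u+\bar u)\in U.
\end{equation}
So $T^2$ maps every component onto $U$, and in the coordinate
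$\theta=u/\lambda$ it acts on $U$ by $\theta\mapsto-4\theta$.

It remains to see that $U$ contains the other two points at infinity. Let
$L$ be the cyclic renumbering of the vertices for which
$a_j\circ L=a_{j+1}$. Explicitly,
$$L(x,y)=(a_4,a_3),\qquad L^{-1}(x,y)=(a_2,a_1).$$
This map preserves $I$, so it acts on $E_r$ as $u\mapsto\alpha u+\tau$. It
commutes with conjugation, so $\alpha\in\R$ and $\tau\in E_r(\R)$. Since
$L^5$ is the identity, $\alpha=1$ and $5\tau=0$. By (\ref{into}),
$\tau=-4\tau\in U$. On the other hand, (\ref{asym}) shows that
$$\tau=L(O)=[0:1:0],\qquad -\tau=L^{-1}(O)=[1:0:0].$$
Hence $U$ is the only unbounded component. This proves Theorem \ref{two}.

\medskip

Finally, a cyclic renumbering of the evolute replaces $T$ by $L^kT$. (The
map in \cite{AST} is $L^3T=(a_1',a_0')$.) Since $L$ commutes with $T$, the
second iterate becomes $u\mapsto-4u+s$, where $s\in\R$ represents
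$2k\tau\in U$. This map still multiplies $du$ by $-4$, so \S\ref{area}
applies to it. It still sends every component onto $U$, where it is
$\theta\mapsto-4\theta$ in the coordinate $\theta=(u-s/5)/\lambda$. Thus
both theorems hold for every $k$.

\medskip
\noindent{\bf Remark:} All components of $E_r(\R)$ are translates of $U$,
so they have the same length in the metric $|du|$. This is the metric given
by the Hamiltonian flow of $I$, and the equality of lengths was left as a
guess in \cite[\S3.2]{AST}.

\section{The Singular Cubics}

The three remaining levels are not elliptic curves, and the theorems do not
need them. The level $r=0$ consists of three lines of degenerate pentagons.
On the levels $r=r_\pm$ we get the same circle map as before, for the
following reason.

By the proof of Lemma \ref{smooth}, the only singular point of $E_{r_\pm}$
is $(\phi,\phi)$, where $\phi=(1\pm\sqrt5)/2$. By (\ref{grad}), the Hessian
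of $I$ there is a nonzero multiple of the definite matrix
$\left(\begin{smallmatrix}2\phi&-1\\-1&2\phi\end{smallmatrix}\right)$. So
the cubic has a single ordinary node, with complex conjugate branches, and
it is irreducible and rational. Choose a coordinate $w$ on its
normalization with $w=0,\infty$ at the node and $w=1$ at $O$. Conjugation
is then $w\mapsto1/\bar w$, so the smooth real points form the circle
$|w|=1$. The form $\eta$ has simple poles at $0,\infty$ and no others, so
it is a multiple of $dw/w$.

The expansions in the proof of Lemma \ref{four} use only $r\ne0$. They show
that $T^2$ restricts to a nonconstant rational function $f(w)$ with
$f(1)=1$. Theorem \ref{one} gives $((T^2)^*\eta+4\eta)\wedge dI=0$, and
restricting to the curve yields $df/f=-4\,dw/w$. Hence $f(w)=w^{-4}$, which
on the unit circle is $\theta\mapsto-4\theta$.

\begin{thebibliography}{9}

\bibitem{AST} M. Arnold, R. E. Schwartz, S. Tabachnikov,
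{\it On projective evolutes of polygons}, arXiv:2202.09828.

\bibitem{FT} D. Fuchs, S. Tabachnikov,
{\it Self-dual polygons and self-dual curves}, arXiv:0707.1048.

\bibitem{GMX} A. Gasull, V. Ma\~nosa, X. Xarles,
{\it Rational periodic sequences for the Lyness recurrence},
Discrete Contin. Dyn. Syst. (2012).

\bibitem{KR} L. K\"uhne, X. Roulleau,
{\it Regular polygons, line operators, and elliptic modular surfaces as
realization spaces of matroids}, arXiv:2312.03470.

\bibitem{OST} V. Ovsienko, R. E. Schwartz, S. Tabachnikov,
{\it The pentagram map: a discrete integrable system},
Comm. Math. Phys. {\bf 299} (2010), 409--446.

\bibitem{Sil} J. H. Silverman,
{\it The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
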